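# Optimal concentration for quantum states with exponentially decaying correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ spins on a $d$-dimensional lattice in a state with exponentially decaying correlations. We prove that an extensive $k$-body observable, whose terms may act on arbitrarily distant spins, deviates from its mean by $t$ with probability at most $C\exp(-c\min\{t^2/n,\,t^{1/d}\})$ when $d\ge2$. When $d=1$, the term $t^{1/d}$ is replaced by $t/\log t$. We construct states showing that both bounds are optimal, including the logarithm. At $t\asymp n$ the previously known rates were $n^{1/(2d+1)}$ for such observables and $n^{1/(d+1)}$ for short-range ones. On arbitrary metric spaces of polynomial growth we lose at most one logarithm. We deduce an optimal transportation-cost inequality and improved bounds for the equivalence of ensembles.

## 1. Setting and results

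### 1.1 Setting

Let $\Gamma$ be a metric space with $n$ points, each carrying a spin $\mathbb C^q$. Balls are closed. We assume that, for constants $A,d\ge1$,

$$|B(x,r)|\le Ar^d\qquad(x\in\Gamma,\ r\ge1).\tag{G}$$

We call $\Gamma$ *doubling*, with constant $A'$, if every ball is covered by $A'$ balls of half the radius. Every subset of $\mathbb R^m$ is doubling, with a constant depending only on $m$.

Write $\langle\cdot\rangle$ for expectation in a state $\omega$. We assume that there are $\kappa\ge1$ and $\xi>0$ such that, for observables $O_X,O_Y$ on disjoint nonempty sets $X,Y$,

$$|\langle O_XO_Y\rangle-\langle O_X\rangle\langle O_Y\rangle|\le \kappa^{|X|+|Y|}e^{-\operatorname{dist}(X,Y)/\xi}\|O_X\|\|O_Y\|.\tag{C}$$

This is weaker than the hypothesis of [1, 2, 3], where the prefactor must be independent of $|X|$ and $|Y|$.

Fix $k\ge1$. An observable $H$ is *admissible* if

$$H=h_\emptyset I+\sum_{1\le|\Lambda|\le k}h_\Lambda,\qquad \max_x\sum_{\Lambda\ni x}\|h_\Lambda\|\le1,$$

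where $h_\emptyset\in\mathbb R$ and $h_\Lambda$ is self-adjoint and acts on $\Lambda$. The terms need not commute, and the diameters of the sets $\Lambda$ are unrestricted. Put

$$W_k(\rho,\omega)=\sup\{\operatorname{Tr}[(\rho-\omega)H]:H\text{ admissible}\}.$$

This is twice the $k$-local quantum $W_1$ distance of [1], with the local norm computed over $k$-body decompositions, as in the proofs there.

### 1.2 Previous results

De Palma and Pastorello [1] work under (G). For admissible $H$ and fixed $a>0$ they prove

$$\mathbb P_\omega(H-\langle H\rangle\ge an)\le C\exp\big(-c_a\,n^{1/(2d+1)}\big).$$

They deduce that $W_k(\rho,\omega)=o(n)$ whenever the relative entropy of $\rho$ with respect to $\omega$ is $o(n^{1/(2d+1)})$.

For lattices and terms of bounded diameter, Anshu [2] and Kuwahara and Saito [3] prove the stronger bound

$$\mathbb P_\omega(|H-\langle H\rangle|\ge t)\le C\exp\big(-c\,(t^2/n)^{1/(d+1)}\big).$$

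To my knowledge this is the best quantum tail bound known from exponential clustering alone. Gaussian bounds are known for more restricted states, such as product states [2] and high-temperature Gibbs states [4, 5]. The recent Berry–Esseen theorem [6] has additive error $n^{-1/2}\operatorname{polylog}n$, so it does not control smaller tail probabilities.

More is known for classical sums of bounded single-site variables. For exponentially strongly mixing sequences, Merlevède, Peligrad and Rio [7] obtain the exponents $t^2/(n+t\log n\log\log n)$ and $t^2/(n\log n)$. Krebs [8] extends their method to boxes in $\mathbb Z^d$. His bound has a variance proxy of order $n^{2-1/d}\log n$, corresponding to the rate $n^{1/d}/\log n$ at $t\asymp n$.

### 1.3 New results

We use either of the rate functions

$$\psi(t)=\begin{cases}t^{1/d}&\text{Case I: }d>1\text{ and }\Gamma\text{ doubling},\\[2pt] t^{1/d}/\log(e+t)&\text{Case II: any }d\ge1\text{ and any }\Gamma.\end{cases}$$

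In both cases $\psi(t)/t$ is nonincreasing. Positive constants $c,C$ may change from line to line. They depend only on $A,d,q,k,\kappa,\xi$ and, in Case I, on $A'$.

**Theorem 1 (concentration).** Assume (G) and (C). For every admissible $H$ and every $t>0$,

$$\mathbb P_\omega(|H-\langle H\rangle|\ge t)\le C\exp\Big(-c\min\Big\{\frac{t^2}{n},\ \psi(t)\Big\}\Big).\tag{1}$$

Thus on a lattice of dimension $d\ge2$ the tail is Gaussian up to $t=n^{d/(2d-1)}$, and macroscopic deviations have probability $e^{-\Omega(n^{1/d})}$. On a chain they have probability $e^{-\Omega(n/\log n)}$.

**Theorem 2 (optimality).** Let $d\ge1$ be an integer, let $\Gamma=\{1,\dots,L\}^d$ with the $\ell^\infty$ metric, and let $q=2$. Put $N=\sum_x|1\rangle\langle1|_x$. Take $\psi$ from Case I if $d\ge2$ and from Case II if $d=1$. For every $1\le t\le n/16$ there is a state $\omega$, diagonal in the computational basis, such that

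$$|\langle O_XO_Y\rangle-\langle O_X\rangle\langle O_Y\rangle|\le4e^{-\operatorname{dist}(X,Y)/64}\|O_X\|\|O_Y\|\tag{2}$$

for all disjoint $X,Y$, and

$$\mathbb P_\omega(N-\langle N\rangle\ge t)\ge c\exp\big(-C\min\{t^2/n,\psi(t)\}\big).$$

Here $c,C$ depend only on $d$.

So (1) cannot be improved on any cubic lattice, even for classical states, one-body observables and the stronger clustering hypothesis of [1, 2, 3].

**Corollary 3 (transportation-cost inequality).** Assume (G) and (C). Let $\rho$ be any state, and let $D$ be its measured relative entropy with respect to $\omega$. Then

$$W_k(\rho,\omega)\le C\Big(\sqrt{nD}+\frac{nD}{\psi(n)}\Big).\tag{3}$$

On cubic lattices both terms are of optimal order, up to the trivial bound $W_k\le2n$.

The measured relative entropy is at most the quantum relative entropy. Hence, if $\omega$ is a Gibbs state and $\rho$ has the same mean energy, then $S(\omega)-S(\rho)=o(\psi(n))$ implies $W_k(\rho,\omega)=o(n)$.

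**Corollary 4 (ensembles and eigenstates).** Assume (G). Let $\omega\propto e^{-\beta H_0}$ satisfy (C), where $\beta\ge0$ and $\|H_0\|\le n$. For $w>0$, let $\mathcal N(E)$ count the eigenvalues of $H_0$ in $(E-w,E]$, and let $E^*$ maximize $e^{-\beta E}\mathcal N(E)$. Let $\varphi$ be uniformly distributed over an orthonormal eigenbasis of the shell $(E^*-w,E^*]$. Put $\omega_{\rm mc}=\mathbb E|\varphi\rangle\langle\varphi|$ and

$$\Theta=\beta w+\log(2+2n/w).$$

Then, for admissible $H$ and $t>0$,

$$\mathbb P_\varphi\big(|\langle\varphi|H|\varphi\rangle-\langle H\rangle|\ge t\big)\le C\exp\big(\Theta-c\min\{t^2/n,\psi(t)\}\big).\tag{4}$$

Moreover $W_k(\omega_{\rm mc},\omega)\le C(\sqrt{n\Theta}+\Theta^d)$ in Case I. In Case II the same holds with $\Theta^d$ replaced by $(\Theta\log(e+\Theta))^d$.

At fixed $\beta$ on a lattice with $d\ge2$, the ensembles are therefore equivalent for shells as thin as $\exp(-o(n^{1/d}))$, compared with $\exp(-o(n^{1/(d+1)}))$ in [3]. For inverse-polynomial widths the error per spin is $O(\sqrt{\log n/n})$, compared with $O(\sqrt{\log^{d+1}n/n})$ in [3].

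The proof also removes the factor $\log\log n$ from [7, Theorem 1].

**Corollary 5 (mixing sequences).** Let $X_1,\dots,X_n$ be centered real random variables with $|X_i|\le1$, whose past–future strong mixing coefficients satisfy $\alpha(r)\le e^{-r/\xi}$. Then, with constants depending only on $\xi$,

$$\mathbb P\Big(\Big|\sum_iX_i\Big|\ge t\Big)\le C\exp\Big(-c\min\Big\{\frac{t^2}n,\frac{t}{\log(e+t)}\Big\}\Big).$$

**Scope.** Our constants depend on the spin dimension $q$, whereas those of [1, 2, 3] do not. For $d>1$ without a doubling assumption, I do not know whether the logarithm in Case II is needed. Optimality refers to the class of all clustering states: the examples are not claimed to be translation invariant or to be Gibbs states of local Hamiltonians.

**Method.** We first treat classical $k$-body functions. We write such a function as an average of functions supported on random Cantor-like sets, and we compare the law on each such set with a product measure. Cantor blocking comes from [7], and the averaging is in the spirit of Janson's fractional covers [9]. The random sets are built from the partitions of [10, 11]. We then show that, in every state, the tails of $H$ are controlled by those of its classical-shadow estimator [12], up to a Gaussian term.

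## 2. A classical moment bound

Let $\Omega$ be a finite set and $\mu$ a probability measure on $\Omega^\Gamma$, with marginals $\mu_X$. Assume (G), and assume that for some $K\ge1$ and all disjoint nonempty $X,Y$,

$$\|\mu_{X\cup Y}-\mu_X\otimes\mu_Y\|_1\le K^{|X|+|Y|}e^{-\operatorname{dist}(X,Y)/\xi}.\tag{M}$$

In this section constants depend on $K$ in place of $q$ and $\kappa$.

A real function is *admissible on* $U\subseteq\Gamma$ if it is a constant plus a sum $\sum f_\Lambda$ over sets $\Lambda\subseteq U$ with $1\le|\Lambda|\le k$, where $f_\Lambda$ depends only on the coordinates in $\Lambda$ and $\sum_{\Lambda\ni x}\|f_\Lambda\|_\infty\le1$ for all $x$. Two facts are immediate:

- The terms meeting a set $U'$ have total norm at most $|U'|$.
- Fixing some coordinates, or integrating them against a fixed probability measure, gives a function admissible on the remaining sites.

**Proposition 6.** There is a constant $\eta>0$ with the following property. If $F$ is admissible on $\Gamma$, $T>0$, and $p\ge2$ is an even integer with

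$$p\le\eta\min\{T^2/n,\psi(T)\},$$

then $\|F-\mathbb E_\mu F\|_{L^p(\mu)}\le8eT$.

### 2.1 Three lemmas

**Lemma 7 (variance).** There is a constant $v$ such that $\operatorname{Var}_\mu F\le v|U|$ whenever $F$ is admissible on $U$.

*Proof.* We have

$$|\operatorname{Cov}(f_\Lambda,f_{\Lambda'})|\le K^{2k}\|f_\Lambda\|_\infty\|f_{\Lambda'}\|_\infty\sum_{x\in\Lambda,\,y\in\Lambda'}e^{-\operatorname{dist}(x,y)/\xi}.$$

For disjoint sets this follows from (M). For intersecting sets it holds because the sum is at least $1$. Summing over $\Lambda,\Lambda'$ gives $\operatorname{Var}F\le K^{2k}\sum_{x,y\in U}e^{-\operatorname{dist}(x,y)/\xi}$. By (G) we may take $v=K^{2k}A\sum_{i\ge0}(i+1)^de^{-i/\xi}$. ∎

The next lemma bounds the cost of making two parts of a block independent. The cost depends on the size of that block alone, even though the terms of the function may reach outside it.

**Lemma 8 (splitting a block).** Let $p\ge2$ be even, let $T>0$, and let $G$ be admissible on $S\subseteq\Gamma$. Let $U=U'\sqcup U''\subseteq S$ with $\operatorname{dist}(U',U'')\ge r$. For a probability measure $\nu_0$ on $\Omega^{S\setminus U}$, put

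$$\nu=\mu_U\otimes\nu_0,\qquad\nu'=\mu_{U'}\otimes\mu_{U''}\otimes\nu_0.$$

Write $\Phi(\nu)=\max\{2T,\|G\|_{L^p(\nu)}\}$. Then

$$\Phi(\nu)^p\le\Phi(\nu')^p\Big[1+e^{-r/\xi}\big(1+K^k|U|/T\big)^p\Big].$$

*Proof.* Write $G=G_0+G_1$, where $G_1$ is the sum of the terms meeting $U$. Fix the coordinates outside $U$, which fixes $G_0$.

Expand $G_1^s$ into products of $s$ terms. Each product depends on at most $ks$ coordinates in $U$. The products of the norms of the factors sum to at most $|U|^s$. Applying (M) to each product, we find that the expectations of $G_1^s$ under $\mu_U$ and under $\mu_{U'}\otimes\mu_{U''}$ differ by at most $e^{-r/\xi}(K^k|U|)^s$. The binomial theorem now gives

$$\mathbb E_\nu G^p\le\mathbb E_{\nu'}G^p+e^{-r/\xi}\,\mathbb E_{\nu'}\big(|G_0|+K^k|U|\big)^p.$$

Since $|G_0|\le|G|+|U|$ and $\Phi(\nu')\ge2T$,

$$\big\||G_0|+K^k|U|\big\|_{L^p(\nu')}\le\Phi(\nu')+2K^k|U|\le\Phi(\nu')\big(1+K^k|U|/T\big).$$

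The claim follows. ∎

We use the random partition of Calinescu, Karloff and Rabani [10], with the analysis of Fakcharoenphol, Rao and Talwar [11]. Define

$$L(x,\Delta)=(A')^3\ \text{ in Case I},\qquad L(x,\Delta)=\log\frac{|B(x,2\Delta)|}{|B(x,\Delta/4)|}\ \text{ in Case II}.$$

**Lemma 9 (random partitions).** For each $\Delta>0$ there is a random partition of $\Gamma$, each of whose cells lies in a ball of radius $\Delta$, such that for all $x$ and all $0<r\le\Delta/4$,

$$\mathbb P\big(B(x,r)\text{ is not contained in one cell}\big)\le\frac{4r}{\Delta}L(x,\Delta).$$

*Proof.* In Case II let every point be a center. In Case I let the centers be a maximal set with pairwise distances greater than $\Delta/2$. Choose $R$ uniformly in $[\Delta/2,\Delta]$ and, independently, order the centers uniformly at random. Assign each point to the first center within distance $R$ of it.

Let $y$ be the first center with $\operatorname{dist}(x,y)\le R+r$. If $\operatorname{dist}(x,y)\le R-r$, then all of $B(x,r)$ is assigned to $y$. Otherwise call $y$ *bad*. A bad center satisfies

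$$\Delta/4<\operatorname{dist}(x,y)\le2\Delta\quad\text{and}\quad|R-\operatorname{dist}(x,y)|\le r.$$

For a fixed center the second condition has probability at most $4r/\Delta$.

In Case I, $B(x,2\Delta)$ is covered by $(A')^3$ balls of radius $\Delta/4$, and each contains at most one center. A union bound finishes this case.

In Case II, list the points as $y_1,y_2,\dots$ by nondecreasing distance from $x$. For $y_i$ to be bad, it must also precede $y_1,\dots,y_{i-1}$ in the random order. This has probability $1/i$, independently of $R$. Finally, the sum of $1/i$ over $|B(x,\Delta/4)|<i\le|B(x,2\Delta)|$ is at most $L(x,\Delta)$. ∎

### 2.2 Proof of Proposition 6

Since $|F-\mathbb EF|\le2n$, we may assume $T<n$. We take $\eta\le\min\{1/A,2/v\}$ and reduce it further in Step 1. Put $u=T/p$. The hypothesis $p\le\eta T^2/n$ gives

$$u\ge1/\eta,\qquad u^2\ge n/p.\tag{5}$$

In particular $T\ge1$. For $j\ge0$ define radii, volumes and gaps by

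$$\Delta_j=2^j(u/A)^{1/d}\ge1,\qquad n_j=A\Delta_j^d,\qquad r_j=\xi\Big[2\log u+p\log\Big(1+\frac{K^kn_{j+1}}T\Big)\Big].$$

Let $J$ be the least index with $n_J\ge n$. Since $n_0=u<n$, we have $J\ge1$.

**Step 1: the gaps are small.** We claim that, for small enough $\eta$ and every $x$,

$$\frac{r_j}{\Delta_j}\le\frac14\quad(j<J),\qquad\sum_{j<J}\frac{4r_j}{\Delta_j}L(x,\Delta_j)\le\frac1{2k}.\tag{6}$$

Put $y_j=\Delta_j/T^{1/d}$ and $g(y)=y^{-1}\log(1+y^d)$. Using $\log(1+az)\le a\log(1+z)$ for $a\ge1$, we get

$$\frac{r_j}{\Delta_j}\le C\Big(\frac{\log u}{\Delta_j}+\frac p{T^{1/d}}\,g(y_j)\Big).\tag{7}$$

We have $g(y)\le y^{d-1}$ for $y\le1$ and $g(y)\le Cy^{-1/2}$ for $y\ge1$. So (7) is at most $C(u^{-1/d}\log u+\eta)$. By (5), this proves the first part of (6) for small $\eta$.

In both cases $L(x,\Delta_j)\le C(1+\log\Delta_j)$. Hence

$$\sum_j\frac{\log u}{\Delta_j}L(x,\Delta_j)\le Cu^{-1/(2d)}\log u.\tag{8}$$

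Next we show that

$$\sum_jg(y_j)L(x,\Delta_j)\le C\,\frac{T^{1/d}}{\psi(T)}.\tag{9}$$

In Case I, $L$ is constant. The $y_j$ form a geometric progression with ratio $2$, and $d>1$, so $\sum_jg(y_j)\le C$. This is (9).

In Case II,

$$L(x,\Delta_j)=\log|B(x,2\Delta_j)|-\log|B(x,\Delta_j/4)|,$$

which telescopes with a shift of three indices. Since $g\le1$ on $(0,1]$, the indices with $y_j\le1$ contribute at most

$$3\log|B(x,2T^{1/d})|\le C\log(e+T).$$

For $y_j>1$ we have $L(x,\Delta_j)\le C(1+\log y_j)\log(e+T)$ and $g(y_j)\le Cy_j^{-1/2}$. These indices therefore also contribute at most $C\log(e+T)$. This proves (9).

By (7)–(9) and $p\le\eta\psi(T)$, the sum in (6) is at most $C(u^{-1/(2d)}\log u+\eta)$. Since $u\ge1/\eta$, this tends to $0$ with $\eta$. We fix $\eta$ so that (6) holds.

**Step 2: averaging over random sets.** For $0\le j<J$, let $\mathcal P_j$ be a random partition from Lemma 9 with radius $\Delta_j$. Let $S$ be the set of points $x$ such that, for every $j<J$, the ball $B(x,r_j)$ lies in one cell of $\mathcal P_j$.

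By (6), $\mathbb P(x\notin S)\le1/(2k)$. Therefore $\theta_\Lambda:=\mathbb P(\Lambda\subseteq S)\ge1/2$ whenever $|\Lambda|\le k$. Discard the constant term of $F$, and put

$$F_S=\sum_{\Lambda\subseteq S}\frac{f_\Lambda}{2\theta_\Lambda}.$$

Then $F_S$ is admissible on $S$, and $F=2\,\mathbb E_SF_S$ exactly. By Minkowski's inequality it suffices to prove, for each realization of the partitions, that

$$\|F_S-\mathbb E_\mu F_S\|_{L^p(\mu)}\le4eT.\tag{10}$$

Fix a realization with $S\neq\emptyset$. Let $\mathcal Q_J=\{S\}$. For $j<J$, let $\mathcal Q_j$ be the common refinement of $\mathcal Q_{j+1}$ and the restriction of $\mathcal P_j$ to $S$. These partitions of $S$ have two properties:

- Every cell of $\mathcal Q_j$ has at most $n_j$ points.
- Distinct cells of $\mathcal Q_j$ inside one cell of $\mathcal Q_{j+1}$ are at distance greater than $r_j$.

The first follows from (G) and the choice of $J$. The second follows from the definition of $S$.

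Let $U_1,U_2,\dots$ be the cells of $\mathcal Q_0$, so that $|U_i|\le u$. Put

$$\nu_*=\bigotimes_i\mu_{U_i},\qquad G=F_S-\mathbb E_{\nu_*}F_S.$$

**Step 3: the product measure.** Under $\nu_*$, reveal the blocks $U_i$ in order, and let $\zeta_i$ be the martingale differences of $G$. Given the earlier blocks, $\zeta_i$ is a function admissible on $U_i$ with mean zero under $\mu_{U_i}$. Thus $|\zeta_i|\le2u$, and its conditional variance is at most $v|U_i|$ by Lemma 7.

Take $\lambda=1/(2u)=p/(2T)$. Since $e^z\le1+z+z^2$ for $|z|\le1$,

$$\mathbb E_{\nu_*}e^{\pm\lambda G}\le e^{\lambda^2vn}\le e^{v\eta p/4}\le e^{p/2}.$$

The inequality $|z|^p\le(p/(e\lambda))^pe^{\lambda|z|}$ gives

$$\mathbb E_{\nu_*}G^p\le(2T)^p\cdot2e^{-p/2}\le(2T)^p.$$

So $\Phi(\nu_*)=2T$, in the notation of Lemma 8.

**Step 4: comparison with $\mu$.** We pass from $\mu_S$ to $\nu_*$ by fewer than $n$ splits of one block into two. For $j=J-1,\dots,0$, we split each cell of $\mathcal Q_{j+1}$ into its cells in $\mathcal Q_j$, detaching them one at a time.

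In such a split the block has at most $n_{j+1}$ points, and its two parts are at distance greater than $r_j$. By Lemma 8, the definition of $r_j$ and (5), each split costs a factor of at most $1+u^{-2}\le1+p/n$ in $\Phi^p$. Hence

$$\|G\|_{L^p(\mu)}\le\Phi(\mu_S)\le(1+p/n)^{n/p}\,\Phi(\nu_*)\le2eT.$$

Centering under $\mu$ costs at most a factor $2$. This proves (10) and the proposition. ∎

### 2.3 Tail bounds

Given $t>0$, take $T=t/(8e^2)$, and let $p$ be the largest even integer not exceeding $\eta\min\{T^2/n,\psi(T)\}$. Proposition 6 and Markov's inequality give $\mu(|F-\mathbb EF|\ge t)\le e^{-p}$. This is also true, trivially, if $p=0$. Since $\psi(T)\ge\psi(t)/(8e^2)$, we obtain

$$\mu(|F-\mathbb E_\mu F|\ge t)\le e^2\exp\big(-c\min\{t^2/n,\psi(t)\}\big).\tag{11}$$

**Proof of Corollary 5.** Take $\Gamma=\{1,\dots,n\}$ and $k=d=1$. Finiteness of $\Omega$ played no role above. Condition (M) was used only in Lemmas 7 and 8, and for $k=1$ it was applied only to products of single-site functions.

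Consider a product of $s$ such functions, each of norm at most $1$, located in two sets at distance $r$. Order the sites and group them into maximal runs belonging to the same set. Factorizing an expectation between two consecutive runs costs at most $4\alpha(r)$, by the standard covariance inequality for strong mixing. Do this for the whole product and for each of the two partial products. There are at most $2s$ factorizations in total.

The covariance of the two partial products is therefore at most $8s\,\alpha(r)\le8^se^{-r/\xi}$ in absolute value. So Lemmas 7 and 8 hold with $K=8$, and (11) follows. ∎

## 3. From classical to quantum

Fix a finite POVM $(M_z)_{z\in\Omega}$ on $\mathbb C^q$ whose elements span the Hermitian matrices. Choose Hermitian matrices $R_z$ such that $a=\sum_z\operatorname{Tr}(R_za)M_z$ for every matrix $a$. Put $\gamma=\max\{1,\max_z\|R_z\|_1\}^k$.

Let $\mu_\rho$ be the law of the outcomes when this POVM is measured on every spin of a state $\rho$. For admissible $H$ define

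$$f_\Lambda(z)=\operatorname{Tr}\Big[h_\Lambda\bigotimes_{x\in\Lambda}R_{z_x}\Big],\qquad F=h_\emptyset+\sum_\Lambda f_\Lambda.$$

Then $\|f_\Lambda\|_\infty\le\gamma\|h_\Lambda\|$, so $F/\gamma$ is admissible. Also

$$\sum_{z\in\Omega^\Lambda}f_\Lambda(z)\bigotimes_{x\in\Lambda}M_{z_x}=h_\Lambda,\qquad\text{and hence}\qquad\mathbb E_{\mu_\rho}F=\operatorname{Tr}(\rho H).\tag{12}$$

If $\omega$ satisfies (C), then $\mu_\omega$ satisfies (M) with $K=\kappa|\Omega|$. To see this, apply (C) to tensor products of POVM elements and sum over the outcomes.

Equation (12) compares only means. The next lemma compares tails.

**Lemma 10 (transfer).** For every state $\rho$, every admissible $H$, and all $a\in\mathbb R$ and $s>0$,

$$\mathbb P_\rho(H\ge a+s)\le2\mu_\rho(F>a)+2e\exp\Big(-\frac{s^2}{32e\gamma^2kn}\Big).$$

*Proof.* Define the one-site isometry $V_x\phi=\sum_z\sqrt{M_z}\,\phi\otimes|z\rangle$. Put $V_\Lambda=\bigotimes_{x\in\Lambda}V_x$ and $V=V_\Gamma$. Regard $F$ and the $f_\Lambda$ as diagonal operators on the outcome registers. By (12),

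$$V_\Lambda^\dagger(f_\Lambda V_\Lambda-V_\Lambda h_\Lambda)=0.\tag{13}$$

For operators $Y$ from the spin space to the enlarged space, put

$$\delta_\Lambda Y=f_\Lambda Y-Yh_\Lambda,\qquad\delta Y=FY-YH=\sum_\Lambda\delta_\Lambda Y.$$

We first show that, for $m\ge1$,

$$\|\delta^mV\|^2\le(32\gamma^2kmn)^m.\tag{14}$$

Expand $(\delta^mV)^\dagger(\delta^mV)$ as a sum of terms

$$(\delta_{\Lambda_1}\cdots\delta_{\Lambda_m}V)^\dagger(\delta_{\Lambda_{m+1}}\cdots\delta_{\Lambda_{2m}}V).$$

Each has norm at most $(2\gamma)^{2m}\prod_i\|h_{\Lambda_i}\|$. If some $\Lambda_i$ is disjoint from all the others, the term is a tensor product across $\Lambda_i$ and its complement. Its factor on $\Lambda_i$ is (13) or the adjoint of (13), so the term vanishes.

We count the remaining tuples in the manner of [1, 2]. The intersection graph of such a tuple has no isolated vertex, so it has a rooted spanning forest with $j\le m$ roots. There are at most $\binom{2m}{j}(2m)^{2m-j}$ rooted forests on $2m$ labeled vertices with $j$ roots.

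For a fixed forest, sum $\prod_i\|h_{\Lambda_i}\|$ starting from the leaves. Each non-root must meet its parent and contributes at most $k$. Each root contributes at most $n$. If $2mk\le n$, the total is at most

$$\sum_{j\le m}\binom{2m}jn^j(2mk)^{2m-j}\le(8kmn)^m.$$

If $2mk>n$, the sum over all tuples is at most $n^{2m}\le(8kmn)^m$. This proves (14).

Let $P=\mathbf 1(F\le a)$ and $\Pi=\mathbf 1(H\ge a+s)$. For any $Y$, differentiating $e^{\tau F}PY\Pi e^{-\tau H}$ in $\tau$ gives

$$PY\Pi=-\int_0^\infty e^{\tau F}P(\delta Y)\Pi e^{-\tau H}\,d\tau.$$

Here we used $\|e^{\tau F}P\|\,\|\Pi e^{-\tau H}\|\le e^{-\tau s}$. The same estimate shows that $\|PY\Pi\|\le s^{-1}\|P(\delta Y)\Pi\|$. Iterating and using (14),

$$\|PV\Pi\|^2\le(32\gamma^2kmn/s^2)^m.$$

Take $m=\lfloor s^2/(32e\gamma^2kn)\rfloor$. Then $\|PV\Pi\|^2\le e^{-m}$, which is trivial if $m=0$.

Finally, write

$$\Pi\sqrt\rho=\Pi V^\dagger PV\sqrt\rho+\Pi V^\dagger(1-P)V\sqrt\rho.$$

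Taking Hilbert–Schmidt norms gives

$$\mathbb P_\rho(H\ge a+s)^{1/2}\le\|PV\Pi\|+\mu_\rho(F>a)^{1/2}.$$

Squaring proves the lemma. ∎

**Proof of Theorem 1.** Apply Lemma 10 with $\rho=\omega$, $a=\langle H\rangle+t/2$ and $s=t/2$. By (12), $\mathbb E_{\mu_\omega}F=\langle H\rangle$, so (11) applied to $F/\gamma$ bounds $\mu_\omega(F>a)$. This gives the upper tail in (1). Applying it to $-H$ gives the lower tail. ∎

## 4. Transport and ensembles

In this section we shift $H$ so that $\langle H\rangle=0$, and we write $\mu=\mu_\omega$. The estimator then satisfies $\mathbb E_\mu F=0$ and $|F|\le2\gamma n$.

**Proof of (3).** By (11) there is a constant $c_0>0$ with

$$\mu(|F|\ge t)\le C\big(e^{-c_0t^2/n}+e^{-c_0\psi(t)}\big).$$

Put $\lambda_0=c_0\psi(2\gamma n)/(4\gamma n)$, so that $\lambda_0\ge c\psi(n)/n$. Since $\psi(t)/t$ is nonincreasing, $\lambda t\le c_0\psi(t)/2$ whenever $0<\lambda\le\lambda_0$ and $t\le2\gamma n$. For such $\lambda$,

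$$\begin{aligned}\mathbb E_\mu e^{\lambda F}&\le1+\mathbb E_\mu\big(e^{\lambda|F|}-1-\lambda|F|\big)\\&\le1+\lambda^2\int_0^{2\gamma n}te^{\lambda t}\mu(|F|\ge t)\,dt\\&\le1+C\lambda^2\int_0^\infty t\big(e^{\lambda t-c_0t^2/n}+e^{-c_0\psi(t)/2}\big)\,dt\\&\le1+Cn\lambda^2e^{Cn\lambda^2}\le e^{2Cn\lambda^2}.\end{aligned}$$

By definition of the measured relative entropy, the classical relative entropy of $\mu_\rho$ with respect to $\mu$ is at most $D$. The Gibbs variational inequality and (12) give

$$\operatorname{Tr}(\rho H)=\mathbb E_{\mu_\rho}F\le D/\lambda+Cn\lambda.$$

Choose $\lambda=\min\{\lambda_0,\sqrt{D/n}\}$, or let $\lambda\to0$ if $D=0$. Taking the supremum over $H$ proves (3). Its optimality is shown in Section 5.3. ∎

**Proof of Corollary 4.** At most $2+2n/w$ intervals $((j-1)w,jw]$ meet the spectrum of $H_0$. By the choice of $E^*$,

$$\operatorname{Tr}e^{-\beta H_0}\le\sum_je^{-\beta(j-1)w}\mathcal N(jw)\le e^\Theta e^{-\beta E^*}\mathcal N(E^*).$$

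So every eigenvector $\varphi$ in the shell has Gibbs weight $\omega_\varphi\ge e^{-\Theta}/\mathcal N(E^*)$.

Complete the given basis to an eigenbasis of $H_0$. Then $\mu=\sum_\varphi\omega_\varphi\mu_\varphi$. By (12) and Jensen's inequality, for every $p\ge1$,

$$\sum_\varphi\omega_\varphi|\langle\varphi|H|\varphi\rangle|^p\le\mathbb E_\mu|F|^p.$$

The bound (11) was derived from moments alone. It therefore also holds for $\langle\varphi|H|\varphi\rangle/\gamma$ when $\varphi$ is drawn with the Gibbs weights. Passing to the uniform distribution on the shell costs a factor $e^\Theta$. This proves (4).

Let $t_0$ be the claimed bound on $W_k$, with a sufficiently large constant. For $t\ge t_0$ we have $c\min\{t^2/n,\psi(t)\}\ge2\Theta$. Integrating (4) gives $\mathbb E_\varphi|\langle\varphi|H|\varphi\rangle|\le t_0+C\sqrt n$. The last term can be absorbed because $\Theta\ge\log2$. ∎

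## 5. Lower bounds

We identify a probability measure on $\{0,1\}^\Gamma$ with a diagonal state. For such a state, (2) involves only the diagonal parts of $O_X$ and $O_Y$. It therefore suffices to check it for functions.

The uniform measure satisfies (2). By the standard lower bound for binomial tails, it has $\mathbb P(N-\langle N\rangle\ge t)\ge ce^{-Ct^2/n}$ for $t\le n/16$. To prove Theorem 2 it remains to construct a measure satisfying (2) with

$$\mathbb P(N-\langle N\rangle\ge t)\ge e^{-C\psi(t)}.\tag{15}$$

We then use whichever of the two measures gives the larger bound.

### 5.1 Dimension $d\ge2$

Let $Q\subseteq\Gamma$ be a cube of side $\ell=\lceil(2t)^{1/d}\rceil$. With probability $e^{-\ell}$ the configuration is the indicator of $Q$. Otherwise it is identically zero.

The covariance of a function on $X$ and a function on $Y$ vanishes unless both sets meet $Q$. In that case $\operatorname{dist}(X,Y)<\ell$, and the covariance is at most $4e^{-\ell}$ times the product of the norms. So (2) holds.

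Since $\langle N\rangle\le\ell^d/2$, we have $N-\langle N\rangle\ge t$ with probability $e^{-\ell}$. This is (15).

### 5.2 Dimension $d=1$

The preceding example gives only $e^{-Ct}$. To gain the logarithm, we raise the probability of the all-ones string at every scale. Each perturbation becomes invisible as soon as one short segment is unobserved.

Choose $h\ge1$ with $2t\le4^h<8t$, and put $b=2^h$. We use the first $4^h$ sites and set the others to zero. For $0\le i\le h$, a *block of level $i$* is one of the aligned dyadic intervals of length $b2^i$. For $1\le i\le h$ put

$$\varepsilon_i=\exp(-b2^i/i)\le e^{-2b},\qquad s_i=\max\{0,\lfloor\log_2(i/8)\rfloor\}.$$

The *segments* of a block of level $i$ are its $2^{s_i}$ sub-blocks of level $i-s_i$. We use three elementary facts:

- The sequence $i-s_i$ is nondecreasing and at least $1$.
- We have $i/16<2^{s_i}\le i$.
- If $s_i\ge1$, then $i\ge16$ and $2^{s_i}\le i/8$.

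Let $\mu_0$ be the point mass at the zero string on a block of level $0$. On a block of level $i\ge1$ define

$$\pi_i=\mu_{i-1}\otimes\mu_{i-1},\qquad\mu_i=\pi_i+\varepsilon_i\bigotimes_{I\text{ segment}}(\delta_{\mathbf 1_I}-\delta_{\mathbf 0_I}),\tag{16}$$

where $\delta$ now denotes a point mass. The perturbation has total mass zero and $\ell^1$ norm $2^{2^{s_i}}\varepsilon_i\le2^i\varepsilon_i$. Summing it over the coordinates of any one segment gives zero.

**Positivity.** Call a string on a block *coarse* if it is constant on each segment of that block. We prove by induction on $i$ that

$$\pi_i(z)\ge2\varepsilon_i\qquad\text{for every coarse }z\ne\mathbf 1.\tag{17}$$

The perturbation in (16) adds $\varepsilon_i$ at $\mathbf 1$, adds $\pm\varepsilon_i$ at the other coarse strings, and vanishes elsewhere. So (17) implies that $\mu_i$ is a probability measure and that

$$\mu_i\ge\tfrac12\pi_i,\qquad\mu_i(z)\ge\varepsilon_i\ \text{ for every coarse }z.\tag{18}$$

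Assume (17) at all levels below $i$. For $j<i$, summing the norms of the perturbations gives

$$\|\mu_j-\delta_{\mathbf 0}\|_1\le\sum_{r=1}^j2^{j-r}2^r\varepsilon_r\le b^2e^{-2b}\le\tfrac14.\tag{19}$$

Thus $\mu_j(\mathbf 0)\ge3/4$.

If $s_i=0$, the only string to check is $\mathbf 0$, and $\pi_i(\mathbf 0)\ge9/16\ge2\varepsilon_i$.

Now suppose $s=s_i\ge1$, and put $\ell=i-s\ge i/2$. A coarse $z\ne\mathbf 1$ vanishes on some segment $I$, which has level $\ell$. Consider the chain of blocks from $I$ up to the whole block. At each level $r=\ell,\dots,i-1$, the block in this chain has one sibling. The restriction of $z$ to that sibling is coarse, because $r-s_r\le\ell$. Repeated use of (18) gives

$$\pi_i(z)\ge2^{-(s-1)}\mu_\ell(\mathbf 0)\prod_{r=\ell}^{i-1}\varepsilon_r\ge2^{-s}\exp\Big(-b\sum_{r=\ell}^{i-1}\frac{2^r}r\Big).$$

Using $2^{-s}\ge8/i$, $r\ge i/2$ and $\sum_{m\ge1}m2^{-m}=2$, we find

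$$\sum_{r=\ell}^{i-1}\frac{2^r}r=\frac{2^i-2^{i-s}}i+\sum_{r=\ell}^{i-1}\frac{2^r(i-r)}{ri}\le\frac{2^i}i-\frac{8\cdot2^i}{i^2}+\frac{4\cdot2^i}{i^2}.$$

Hence $\pi_i(z)\ge2^{-s}e^{4b2^i/i^2}\varepsilon_i$. This is at least $2\varepsilon_i$, since $2^i/i^2\ge i\ge s+1$ for $i\ge16$. The induction is complete, and (19) now holds for all $j\le h$.

**Decay of correlations.** Let $X,Y$ be at distance $r\ge1$. The segments of a block of level $i$ have length

$$\lambda_i=b2^{i-s_i}<16\,b2^i/i,$$

which is nondecreasing in $i$. Let $j$ be the largest level in $\{1,\dots,h\}$ with $2\lambda_j\le r$, and put $j=0$ if there is none.

We claim that on every block of level $i\le j$, the coordinates in $X$ and those in $Y$ are independent under $\mu_i$. This is clear if $i=0$ or if the block misses one of the two sets. Otherwise the block contains at least $r-1\ge2\lambda_i-1$ consecutive sites outside $X\cup Y$. These include a whole segment. So $\mu_i$ and $\pi_i$ have the same marginal on the sites of $X\cup Y$, and the claim follows by induction.

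Consequently $X$ and $Y$ are independent under $\tilde\mu=\mu_j^{\otimes2^{h-j}}$.

For $i>j$ we have both $b2^i/i>r/32$ and $b2^i/i\ge2b$. Thus $\varepsilon_i\le e^{-b-r/64}$, and

$$\|\mu_h-\tilde\mu\|_1\le\sum_{i=j+1}^h2^{h-i}2^i\varepsilon_i\le b^2e^{-b}e^{-r/64}\le e^{-r/64}.$$

Under $\mu_h$, functions of norm at most $1$ on $X$ and on $Y$ therefore have covariance at most $3e^{-r/64}$ in absolute value. This proves (2).

**The deviation.** By (19), $\langle N\rangle\le4^h/4$. On the all-ones string, $N-\langle N\rangle\ge\frac34\,4^h\ge t$. By (18) this string has probability at least

$$\varepsilon_h=\exp(-4^h/h)\ge\exp\big(-Ct/\log(e+t)\big).$$

This proves (15) and completes the proof of Theorem 2. ∎

### 5.3 Optimality of the transportation-cost inequality

Let $n\ge16$, and take $t=n/16$ in Section 5.1 or 5.2. The resulting state $\omega$ gives mass at least $e^{-C\psi(n)}$ to a string $z$ with $N(z)-\langle N\rangle\ge n/16$. For $0\le\theta\le1$, put $\rho=(1-\theta)\omega+\theta|z\rangle\langle z|$. By convexity $D\le C\theta\psi(n)$, while $W_k(\rho,\omega)\ge\theta n/16$. So the term $nD/\psi(n)$ in (3) is attained up to a constant.

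For the other term, let $\omega$ be uniform, and let $\rho$ consist of independent bits of mean $\frac12+\theta$, where $0\le\theta\le\frac12$. Then $D\le4\theta^2n$ and $W_k(\rho,\omega)\ge\theta n$. So the term $\sqrt{nD}$ is attained as well. This completes the proof of Corollary 3. ∎
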